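\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\up}{^{\mathsf{sup}}}
\newcommand{\dn}{^{\mathsf{inf}}}
\newcommand{\weaklyto}{\xrightarrow{\mathcal{D}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the scaling limit of the p-rotor walk}
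\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huss, Levine and Sava-Huss proved that the p-rotor walk on $\Z$ with two-sided i.i.d.\ initial rotors converges, under diffusive scaling, to a multiple of a doubly perturbed Brownian motion. We give a short proof. Once the initial rotors are held fixed, the walk is driven by a martingale with constant conditional variance, and on every time interval the oscillation of the walk is controlled by that of this martingale. These two facts yield the limit for every deterministic initial configuration that has asymptotic densities. The original proof also quotes a uniqueness theorem of Chaumont and Doney for the limiting equation. We prove the case that is needed, using a local martingale that is a monotone function of the solution.
\end{abstract}

\section{Introduction}\label{sec:intro}

A rotor walk on $\Z$ leaves each site alternately to the left and to the right. It reproduces many averages of simple random walk \cite{HP}, but not the fluctuations. Huss, Levine and Sava-Huss \cite{HLS} restored the fluctuations by letting the alternation fail, with probability $p$, at every step.

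Their \emph{p-rotor walk} is defined as follows. Fix $p\in(0,1)$ and an initial rotor configuration $\rho_0:\Z\to\{-1,1\}$. Let $B_0,B_1,\ldots$ be i.i.d.\ signs, independent of $\rho_0$, with $\Pb[B_k=1]=p$. Starting from $\X_0=0$, put
\[
\rho_{k+1}(\X_k)=B_k\,\rho_k(\X_k),\qquad \X_{k+1}=\X_k+\rho_{k+1}(\X_k),
\]
and $\rho_{k+1}(x)=\rho_k(x)$ for $x\ne\X_k$. The main theorem of \cite{HLS} identifies the scaling limit of $(\X_n)$. The purpose of this note is to give it a short and self-contained proof.

\subsection{Main results}

Call a site $x\neq0$ \emph{outward} if $\rho_0(x)=\sgn x$. In the \emph{$(\alpha,\beta)$-random initial configuration} the rotors are independent, each positive site is outward with probability $\alpha$, each negative site is outward with probability $\beta$, and $\rho_0(0)$ is a fair sign.

For a continuous function $f$ write $f\up(t)=\sup_{s\le t}f(s)$ and $f\dn(t)=\inf_{s\le t}f(s)$. Given $a,b<1$, let
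\[
\Theta f=f-af\up-bf\dn .
\]
Throughout, $\B$ is a standard Brownian motion. For a given $T<\infty$, we write $\C_0$ for the space of continuous functions on $[0,T]$ that vanish at $0$, with the supremum norm $\|\cdot\|$.

\begin{definition}
An \emph{$(a,b)$-perturbed Brownian motion} is a continuous process $\mathcal X_{a,b}$, started at $0$, such that $\Theta\mathcal X_{a,b}=\B$.
\end{definition}

Such a process exists and is unique \cite{PW,Davis99,CD}. We need this only when $a$ and $b$ have the same sign, in the following form, which is proved in Section~\ref{sec:equation}.

\begin{proposition}\label{prop:unique}
Let $a,b<1$ with $ab\ge0$, and let $T<\infty$. There is a Borel map $\Psi:\C_0\to\C_0$ such that, for Wiener-almost every $w$, the function $\Psi(w)$ is the only $f\in\C_0$ with $\Theta f=w$. The process $\Psi(\B)$ is adapted to the filtration of $\B$.
\end{proposition}

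For $\alpha,\beta\in[0,1]$ set
\begin{equation}\label{eq:constants}
\sigma=\sqrt{\frac{1-p}{p}},\qquad c=\frac{2p-1}{p},\qquad a=c\alpha,\qquad b=c\beta .
\end{equation}
Since $c<1$, we have $a,b<1$ and $ab\ge0$. Let $\X(t)$ denote the linear interpolation of $(\X_n)$.

\begin{theorem}[Huss, Levine and Sava-Huss]\label{thm:random}
Let $p\in(0,1)$ and $\alpha,\beta\in[0,1]$. The p-rotor walk with the $(\alpha,\beta)$-random initial configuration satisfies
\begin{equation}\label{eq:limit}
\Big\{\frac{\X(nt)}{\sqrt n},\ t\ge0\Big\}\weaklyto\big\{\sigma\,\mathcal X_{a,b}(t),\ t\ge0\big\}\qquad\text{as }n\to\infty .
\end{equation}
\end{theorem}

It is easier to prove a stronger statement, in which the initial rotors are not random. Let $A(0)=0$, and for integers $x\ge1$ let
\[
A(x)=\#\{\text{outward sites in }[1,x]\},\qquad A(-x)=-\#\{\text{outward sites in }[-x,-1]\}.
\]
Extend $A$ to $\R$ by linear interpolation. It is nondecreasing and $1$-Lipschitz.

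\begin{theorem}\label{thm:fixed}
Let $p\in(0,1)$, and let $\rho_0$ be a deterministic configuration with
\begin{equation}\label{eq:density}
\lim_{x\to+\infty}\frac{A(x)}x=\alpha,\qquad \lim_{x\to-\infty}\frac{A(x)}x=\beta .
\end{equation}
Then \eqref{eq:limit} holds.
\end{theorem}

We keep the outline of \cite{HLS}, which has roots in \cite{Davis96,DK}: find a martingale, prove tightness, and identify the limit through its equation. Each of the three steps becomes simpler.

The martingale of \cite{HLS} averages over the unseen rotors, so its variance depends on the range of the walk. To control the range, \cite{HLS} first proves a limit theorem for a correlated random walk and then runs a stopping time argument. Kaiser \cite[Section 2]{Kaiser} recently replaced this part by a deterministic bound on the extrema, for the same martingale. We condition on the rotors instead. The variance is then constant, and no preliminary estimate of the range is needed. Conditioning on the environment is a standard device; see \cite{CGLL} for its use with related walks.

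Tightness is obtained in \cite{HLS} from nested formulas for the maximum and the minimum. We obtain it by looking at the two times in an interval at which the walk is lowest and highest (Lemma~\ref{lem:osc}). The principle that solutions of such equations inherit compactness from the driving path is due to Davis \cite{Davis96}.

To identify the limit, \cite{HLS} quotes Chaumont and Doney \cite{CD}, whose method is to bound the number of round trips between the two boundaries; see \cite{Wang} for a recent account and extension. In our proof of Proposition~\ref{prop:unique}, the fixed point formulation and the contraction argument are known \cite{CPY,Davis96}, and the use of monotonicity for $a,b\ge0$ goes back to Perman and Werner \cite{PW}. What replaces the hard part is one explicit local martingale, a two-sided relative of those of Az\'ema and Yor \cite{AY}, which is monotone in the solution. We have not seen that argument elsewhere.

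\begin{notation}
Discrete time processes are extended to real times by linear interpolation. The symbol $\weaklyto$ means weak convergence in $\C_0$ for every $T<\infty$. For a compact interval $I$ we write $\osc_If=\max_If-\min_If$.
\end{notation}

Section~\ref{sec:limit} proves the two theorems. A reader who accepts the uniqueness of perturbed Brownian motion, as \cite{HLS} does, can stop there. Section~\ref{sec:equation} proves Proposition~\ref{prop:unique}, and Section~\ref{sec:questions} poses two questions. The only outside tools are the martingale central limit theorem, the basic theory of weak convergence, and It\^o's formula.

\section{Scaling limit}\label{sec:limit}

We use the following special case of \cite[Theorem 18.2]{Bil}.

\begin{theorem}[Martingale central limit theorem]\label{thm:clt}
Let $(\Y_n)$ be a martingale with $\Y_0=0$. Suppose that its increments are bounded by a constant, and that each has conditional variance $\sigma^2>0$ given the past. Then $\{\Y(nt)/(\sigma\sqrt n),\ t\ge0\}\weaklyto\B$.
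\end{theorem}

Fix any deterministic configuration $\rho_0$, and let $\F_k=\sigma(B_0,\ldots,B_{k-1})$. The rotor $r_k=\rho_k(\X_k)$ that the walker finds at time $k$ is an $\F_k$-measurable sign, and $\X_{k+1}-\X_k=B_kr_k$. Since $B_k$ has mean $2p-1$ and variance $4p(1-p)$, the process
\[
\Y_n=\frac1{2p}\sum_{k=0}^{n-1}\big(B_k-(2p-1)\big)\,r_k
\]
satisfies the hypotheses of Theorem~\ref{thm:clt}, with $\sigma$ as in \eqref{eq:constants}.

\begin{proposition}\label{prop:decomposition}
Let $\Sn(t)=A(\X\up(t))+A(\X\dn(t))$. Then for all $t\ge0$,
\begin{equation}\label{eq:decomposition}
|\X(t)-c\,\Sn(t)-\Y(t)|\le|c| .
\end{equation}
\end{proposition}

\begin{proof}
Let $k\ge1$. If $\X_k$ was visited before, its rotor records the last exit, so it points to $\X_{k-1}$. If $\X_k$ is new, its rotor points to $\X_{k-1}$ unless the site is outward. Thus $r_k+(\X_k-\X_{k-1})$ equals $2\sgn\X_k$ on the first visit to an outward site, and $0$ otherwise. Summing over $k$ gives
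\[
\sum_{k=1}^nr_k=2\,\Sn(n)-\X_n .
\]
Therefore
\[
\Y_n=\frac1{2p}\Big(\X_n-(2p-1)\sum_{k=0}^{n-1}r_k\Big)=\X_n-c\,\Sn(n)+\frac c2\,(r_n-r_0).
\]
This proves \eqref{eq:decomposition} at integer times. It follows for all $t$, because $\X$, $\Y$ and $\Sn$ are affine between consecutive integers.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $\kappa=\min(1,1-c)>0$. For every compact interval $I\subset[0,\infty)$,
\[
\kappa\,\osc_I\X\le\osc_I\Y+2|c| .
\]
\end{lemma}

\begin{proof}
Let $\X$ attain its minimum over $I$ at $s$ and its maximum over $I$ at $t$. If $s\le t$, then on $[s,t]$ the function $\X\dn$ is constant and $\X\up$ rises by at most $\X(t)-\X(s)$. If $t\le s$, then on $[t,s]$ the function $\X\up$ is constant and $\X\dn$ falls by at most $\X(t)-\X(s)$. As $A$ is nondecreasing and $1$-Lipschitz, in both cases
\[
0\le\Sn(t)-\Sn(s)\le\X(t)-\X(s).
\]
Now \eqref{eq:decomposition} gives $\Y(t)-\Y(s)\ge\kappa\,(\X(t)-\X(s))-2|c|$.
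\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $T<\infty$, and define random elements of $\C_0$ by
\[
X^{(n)}(t)=\frac{\X(nt)}{\sigma\sqrt n},\qquad Y^{(n)}(t)=\frac{\Y(nt)}{\sigma\sqrt n}.
\]
By Theorem~\ref{thm:clt}, $Y^{(n)}\weaklyto\B$. By Lemma~\ref{lem:osc}, the modulus of continuity of $X^{(n)}$ is at most $\kappa^{-1}$ times that of $Y^{(n)}$, plus a deterministic term of order $n^{-1/2}$. Hence $(X^{(n)})$ is tight \cite[Theorem 7.3]{Bil}.

By \eqref{eq:density}, $cA(x)=ax+o(x)$ as $x\to+\infty$ and $cA(x)=bx+o(|x|)$ as $x\to-\infty$. So \eqref{eq:decomposition} shows that for every $\epsilon>0$ there is a constant $K_\epsilon$ with
\[
\|\Theta X^{(n)}-Y^{(n)}\|\le\epsilon\,\|X^{(n)}\|+\frac{K_\epsilon}{\sqrt n}\qquad\text{for all }n .
\]
Since $\|X^{(n)}\|$ is tight, the left side tends to $0$ in probability. Thus $\Theta X^{(n)}\weaklyto\B$.

Let $X$ be any subsequential weak limit of $X^{(n)}$. The map $\Theta$ is continuous, so $\Theta X$ is a standard Brownian motion on $[0,T]$. By Proposition~\ref{prop:unique}, $X=\Psi(\Theta X)$ almost surely, so $X$ has the law of $\Psi(\B)=\mathcal X_{a,b}$. A tight sequence with only one limit point converges.
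\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By the strong law of large numbers, the $(\alpha,\beta)$-random configuration satisfies \eqref{eq:density} almost surely. For bounded continuous $\varphi:\C_0\to\R$, Theorem~\ref{thm:fixed} gives $\E[\varphi(X^{(n)})\mid\rho_0]\to\E[\varphi(\mathcal X_{a,b})]$ almost surely. Take expectations.
\end{proof}

\section{The implicit equation}\label{sec:equation}

We now prove Proposition~\ref{prop:unique}. Given $w\in\C_0$, define $U,V:\C_0\to\C_0$ by
\[
U(m)=\frac{(w+bm)\up}{1-a},\qquad V(M)=\frac{(w+aM)\dn}{1-b}.
\]
Let $M,m\in\C_0$ and $f=w+aM+bm$, so that $w+bm=(1-a)M-(M-f)$. The conditions $M=f\up$ and $M=U(m)$ are equivalent. Indeed, each says that $M$ is nondecreasing, that $M\ge f$, and that for every $t$ there is an $s\le t$ with $f(s)=M(s)=M(t)$. Likewise $m=f\dn$ is equivalent to $m=V(M)$. Hence the solutions of $\Theta f=w$ correspond exactly to the fixed points $m$ of $V\circ U$, through
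\begin{equation}\label{eq:fixed}
f=w+aU(m)+bm,\qquad f\up=U(m),\qquad f\dn=m .
\end{equation}
We find fixed points by iteration, starting from $0$ or from $V(0)$. Each iterate depends continuously on $w$, and its value at time $t$ depends only on $w|_{[0,t]}$. The limits are therefore Borel functions of $w$, and are adapted when $w=\B$.

\begin{proof}[Proof of Proposition~\ref{prop:unique} for $a,b\le0$]
The map $V\circ U$ is Lipschitz with constant $\frac{|a|}{1+|a|}\cdot\frac{|b|}{1+|b|}<1$. So for every $w$ it has exactly one fixed point, the limit of its iterates.
\end{proof}

For $a,b\ge0$ this contraction argument fails once $a+b\ge1$. We show instead that there is a largest and a smallest solution, and that a martingale forces them to agree.

\begin{proof}[Proof of Proposition~\ref{prop:unique} for $a,b\ge0$]
\emph{Step 1: the extreme solutions.} The maps $U$ and $V$ preserve order, and $U\ge0\ge V$. Hence $V(0)\le V(U(m))\le0$ for every $m$. It follows that the iterates of $V\circ U$ started at $0$ decrease, those started at $V(0)$ increase, and every fixed point lies between the two sequences. The iterates are equicontinuous, since for nondecreasing $M$ and $s\le t$,
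\[
0\le V(M)(s)-V(M)(t)\le\frac{\osc_{[s,t]}w}{1-b}.
\]
So they converge uniformly to fixed points $m^+\ge m^-$, which enclose all the others. Put $M^\pm=U(m^\pm)$, so that $M^+\ge M^-$. It remains to show that $m^+=m^-$ almost surely when $w=\B$.

\smallskip
\emph{Step 2: a local martingale.} Let $\gamma=a+b<2$ and $g(R)=\int_1^Rr^{-\gamma}\,dr$. For real numbers $z$ and $M>m$, write $R=M-m$ and $x=z+aM+bm$, and define
\[
H(z,M,m)=\frac{(1-a)M+(1-b)m}{2-\gamma}\,R^{1-\gamma}-z\,g(R).
\]
This function is affine in $z$. It is chosen so that, with $z$ held fixed,
\begin{equation}\label{eq:H}
\frac{\partial H}{\partial M}=\frac{M-x}{R^\gamma},\qquad \frac{\partial H}{\partial m}=\frac{x-m}{R^\gamma}.
\end{equation}
To check these, differentiate and use $(1-a)-(1-\gamma)(1-b)=(2-\gamma)b$, together with the same identity with $a$ and $b$ exchanged.

Almost surely $R^\pm(t)=M^\pm(t)-m^\pm(t)$ is positive for all $t>0$, because $\B$ does not vanish identically on any interval $[0,t]$. Let $H^\pm(t)=H(\B(t),M^\pm(t),m^\pm(t))$. Here $x$ is the value at time $t$ of the corresponding solution \eqref{eq:fixed}. A running maximum moves only when $x=M$, and a running minimum only when $x=m$. So by \eqref{eq:H}, the finite variation terms in It\^o's formula vanish, and
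\begin{equation}\label{eq:ito}
dH^\pm=-g(R^\pm)\,d\B\qquad\text{on }[s,T],\text{ for every }s>0 .
\end{equation}
Along a solution we have $m\le0\le M$ and $m\le x\le M$. Thus $|z|\le2R$ and
\[
|H|\le\frac{R^{2-\gamma}}{2-\gamma}+2R\,|g(R)| .
\]
Since $\gamma<2$, this bound tends to $0$ with $R$. Hence $H^\pm(t)\to0$ as $t\downarrow0$, and $F=H^+-H^-$ is continuous on $[0,T]$ with $F(0)=0$.

\smallskip
\emph{Step 3: monotonicity.} Fix $t>0$ and $z=\B(t)$. Move $(M,m)$ along the straight segment from $(M^-(t),m^-(t))$ to $(M^+(t),m^+(t))$. Neither coordinate decreases. The quantities $M-x$ and $x-m$ are affine along the segment and nonnegative at both ends, and their sum $R$ is positive. By \eqref{eq:H}, $F(t)\ge0$.

Moreover, $F(t)>0$ if $m^+(t)>m^-(t)$. When also $M^+(t)>M^-(t)$, this holds because the two derivatives in \eqref{eq:H} have a positive sum. When $M^+(t)=M^-(t)$, it holds because $x-m=z+aM-(1-b)m$ decreases strictly along the segment, and so is positive before its end.

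\smallskip
\emph{Step 4: conclusion.} Let $\tau$ be the first time that $F$ reaches $1$, with $\tau=\infty$ if there is none. By \eqref{eq:ito}, the process $F(t\wedge\tau)$ is a local martingale on $[s,T]$ for each $s>0$. It takes values in $[0,1]$, so it is a martingale. For $t>0$, bounded convergence gives
\[
\E F(t\wedge\tau)=\lim_{s\downarrow0}\E F(s\wedge\tau)=0 .
\]
By continuity, $F(\cdot\wedge\tau)$ vanishes identically almost surely. Then $\tau=\infty$ and $F\equiv0$, so $m^+=m^-$ by Step 3. The proposition follows with $\Psi(w)=w+aM^++bm^+$.
\end{proof}

\section{Irregular rotors and rates of convergence}\label{sec:questions}

\paragraph{Rotors without densities.}
Proposition~\ref{prop:decomposition} and Lemma~\ref{lem:osc} assume nothing about $\rho_0$. So the rescaled walk is tight for every initial configuration.

\medskip\noindent
\textbf{Question 1}: Suppose that \eqref{eq:density} fails, but that $A(\sigma\sqrt n\,x)/(\sigma\sqrt n)\to\phi(x)$ for all $x$ along a subsequence. Does the equation $X=\B+c\,\phi(X\up)+c\,\phi(X\dn)$ determine the limit of the walk along that subsequence?

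\paragraph{Rates.}
Kaiser \cite{Kaiser} asks for a rate of convergence in Theorem~\ref{thm:random}. The compactness argument of Section~\ref{sec:limit} gives none.

\medskip\noindent
\textbf{Question 2}: Can the function $H$ be used to compare the walk directly with its limit, and so to obtain a rate?

\end{document}
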